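\documentclass[prd,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lk}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ho}{H_{\rm obs}}
\newcommand{\Hf}{H_{\rm full}}

\begin{document}

\title{Measuring the neutron star equation of state with gravitational waves:\\ stacking any number of mergers without interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitational-wave constraints on the neutron star equation of state tighten as mergers are combined. An equation of state confines masses and tidal deformabilities to a curve, so single-event posterior samples cannot be reweighted in the usual way. Analyses instead fit a random forest, a Gaussian mixture or a normalizing flow to each event, and any systematic error in the fit accumulates over the catalog. In this paper, we remove the fit. We move each sample onto the curve, give it the arrival time of a Poisson process, and replace the average over samples by a maximum. The resulting log likelihood is exactly unbiased for every equation of state. With $n$ such maxima for each of $N$ events, we prove that the mean Kullback-Leibler divergence from the exact posterior is at most $4N/n$, for any data and any parametrization. For smooth, identifiable parametrizations we prove a bound $C/n$ in which $C$ does not depend on $N$. A fixed accuracy therefore needs a fixed mean number of samples per event, whereas the ordinary Monte Carlo average needs a number growing at least as $\sqrt N$ in general. We also bound the number of samples read per maximum in terms of the signal-to-noise ratio and the tidal dephasing. All results are analytic.
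\end{abstract}

\maketitle

\section{Introduction}

The gravitational waves from a binary neutron star merger carry a weak imprint of the tidal deformabilities $\Lambda$ of the two stars, and hence of the equation of state of dense matter~\cite{FH}. GW170817 provided the first measurement of this effect~\cite{GW170817}. Precise constraints require a catalog, and next-generation observatories may detect of order $10^5$ mergers per year~\cite{Walker}.

Del Pozzo et al.~\cite{DelPozzo} and Lackey and Wade~\cite{Lackey} showed how to combine events in a Bayesian analysis. Hernandez Vivanco et al.~\cite{HV} forecast that forty detections will fix the radius of a $1.4\,M_\odot$ star to about 10\%, and the pressure at twice saturation density to about 45\%. They also explained the main numerical obstacle: posterior samples never lie on the curve $\Lambda(m)$ that an equation of state prescribes. Their solution runs $9\times10^3$ extra inference jobs per event and interpolates the results with a random forest, to about 0.3\%. Later analyses use kernel density estimates~\cite{Landry}, Gaussian processes~\cite{Wysocki}, Gaussian mixtures~\cite{Golomb} or normalizing flows~\cite{Wouters}. To our knowledge, none of these comes with a bound on the error of the combined posterior.

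Error control is better developed for ordinary population inference, where no fit is needed and one averages over $n$ samples for each of $N$ events. Talbot and Golomb~\cite{TG} keep the variance of the log likelihood below a threshold, which requires $n\propto N$. Essick and Farr~\cite{EF} found that the variance of log-likelihood differences across the posterior is asymptotically independent of $N$. Heinzel and Vitale~\cite{Heinzel} derived a leading-order estimate of the information lost, and recommend keeping it below 0.2 bits. However, the logarithm of an average also has a bias of order $1/n$, which is negligible only if $n\gg\sqrt N$~\cite{Lee95}. The correlated pseudo-marginal sampler likewise uses $n\propto\sqrt N$~\cite{DDP}.

In this paper, we give a stacking method that improves on both lines of work: (1) it needs no interpolation, and its log likelihood has no bias; (2) its posterior obeys a finite-sample error bound that, for smooth parametrizations, does not grow with $N$; and (3) its cost is bounded explicitly in terms of the waveform.

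The method rests on a known device, called a Poisson race or the Gumbel-max trick. It goes back to de Haan's construction of max-stable processes~\cite{deHaan}, and is used for exact sampling~\cite{Maddison} and for estimating the logarithm of a single integral~\cite{Hazan,Balog}. We hold one set of races fixed for all equations of state and study the random likelihood surface that results. The new ingredients are a sharp bound on the fluctuations of that surface (Lemma~\ref{lem:hell}) and the guarantees that follow from it.

Section~\ref{sec:method} describes the method, and Sec.~\ref{sec:results} derives its accuracy and cost. Section~\ref{sec:discussion} compares it with other approaches and states its limitations. Section~\ref{sec:conclusion} concludes. Two supporting proofs are in the appendices.

\section{Method}\label{sec:method}

\subsection{Equation of state and likelihood}

Let $\Upsilon$ label the equation of state, with prior $\pi(\Upsilon)$. It may be a piecewise polytrope~\cite{Read}, a spectral model~\cite{Lindblom} or a nonparametric curve. Write $\Lambda=(\Lambda_1,\Lambda_2)$, and let $x$ collect all other source parameters, including the masses, with population density $\pi(x)$. The stellar structure equations give $\Lambda=\Lambda_\Upsilon(x)$. We assume that this lies in the square $[0,\Lambda_{\max}]^2$; Ref.~\cite{HV} uses $\Lambda_{\max}=5000$.

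The whitened data $d$ of an event form a finite-dimensional real vector, with Gaussian likelihood $\Lk(d|x,\Lambda)\propto e^{-\|d-h(x,\Lambda)\|^2/2}$ for waveform $h$. Define
\begin{align}
f(d,x|\Upsilon)&=\Lk\big(d|x,\Lambda_\Upsilon(x)\big)\,\pi(x),\\
\Lk(d|\Upsilon)&=\int dx\,f(d,x|\Upsilon).
\end{align}
For event $i$ we write $f_i(x|\Upsilon)$ and $\Lk_i(\Upsilon)$. The posterior of its parameters given the equation of state is $p_i(x|\Upsilon)=f_i/\Lk_i$. Our target is
\begin{equation}
p(\Upsilon)\propto\pi(\Upsilon)\prod_{i=1}^N\Lk_i(\Upsilon).
\end{equation}
Selection effects and uncertain mass distributions are treated in Sec.~\ref{sec:discussion}.

\subsection{Formalism}

The method has five steps.
\begin{enumerate}
\item Run parameter estimation once per event, with the likelihood maximized over $\Lambda$. That is, sample $q_i=U_i/Z_i$, where $Z_i=\int U_i\,dx$ and
\begin{equation}\label{eq:U}
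U_i(x)=\pi(x)\max_\Lambda\Lk(d_i|x,\Lambda).
\end{equation}
\item Deal independent samples from $q_i$ into $n$ lists. In each list, give the samples $x_1,x_2,\dots$ the arrival times $T_1<T_2<\dots$ of an independent Poisson process of unit rate. The same lists are used for every $\Upsilon$.
\item Given $\Upsilon$, place each sample on its curve and compute the weight
\begin{equation}
w_i(x|\Upsilon)=f_i(x|\Upsilon)/U_i(x)\le1 .
\end{equation}
\item For list $j$ of event $i$, find
\begin{equation}\label{eq:S}
S_{ij}(\Upsilon)=\max_k\frac{w_i(x_k|\Upsilon)}{T_k}.
\end{equation}
Read the list in order, and stop when $1/T_k$ falls below the largest ratio found so far. Since $w_i\le1$, no later sample can win. The samples read are exactly those with $T_k\le1/S_{ij}(\Upsilon)$.
\item With $\gamma$ Euler's constant, set
\begin{align}
\hat\ell_i(\Upsilon)&=\ln Z_i-\gamma+\frac1n\sum_{j=1}^n\ln S_{ij}(\Upsilon),\\
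\hat p(\Upsilon)&\propto\pi(\Upsilon)\exp\sum_i\hat\ell_i(\Upsilon).
\end{align}
The constants $Z_i$ cancel in $\hat p$ and need not be computed.
\end{enumerate}
We regard the lists as unlimited for now and count the samples needed in Sec.~\ref{sec:cost}.

Any integrable $U_i$ that bounds $f_i(\cdot|\Upsilon)$ for all $\Upsilon$ can replace Eq.~\eqref{eq:U}. For example, let $\bar\Lk_i(x)$ be the likelihood averaged over the usual prior on $\Lambda$, and suppose that $\max_\Lambda\Lk\le B_i\bar\Lk_i$. Then $U_i=B_i\pi\bar\Lk_i$ lets one use ordinary posterior samples. The choice of $U_i$ affects the cost but none of our accuracy results.

\subsection{Recycling with a Poisson race}

Angle brackets denote an average over the lists at fixed data. Consider one list drawn from a density $q$. For an integrable function $g\ge0$ that vanishes wherever $q$ does and has $\int g>0$, let
\begin{equation}
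S[g]=\max_k\frac{g(x_k)}{q(x_k)T_k}.
\end{equation}
The following fact is standard~\cite{deHaan,Maddison}.

\begin{lemma}\label{lem:race}
The variable $1/S[g]$ is exponential with rate $\int g$. The winning sample is almost surely unique and has density $g/\int g$.
\end{lemma}

\begin{proof}
The pairs $(x_k,T_k)$ form a Poisson process with intensity $q(x)\,dx\,dT$. The change of variable $\tau=Tq(x)/g(x)$ gives a Poisson process with intensity $g(x)\,dx\,d\tau$. Its earliest point is the winner and arrives at $\tau=1/S[g]$.
\end{proof}

Since $S_{ij}=(\Lk_i/Z_i)\,S[p_i(\cdot|\Upsilon)]$, we have
\begin{align}
\hat\ell_i(\Upsilon)&=\ln\Lk_i(\Upsilon)+\frac1n\sum_j\xi_{ij}(\Upsilon),\\
\xi_{ij}(\Upsilon)&=\ln S[p_i(\cdot|\Upsilon)]-\gamma .
\end{align}
By Lemma~\ref{lem:race}, $\xi_{ij}(\Upsilon)$ is a Gumbel variable with mean zero and variance $\pi^2/6$. Its law is the same for every event and every equation of state. In particular,
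\begin{equation}\label{eq:unbiased}
\langle\hat\ell_i(\Upsilon)\rangle=\ln\Lk_i(\Upsilon).
\end{equation}

The posterior depends only on how the error changes with $\Upsilon$. We control this change by the squared Hellinger distance,
\begin{equation}
H^2(g,g')=1-\int\sqrt{gg'}=\frac12\int(\sqrt g-\sqrt{g'})^2\le1 .
\end{equation}

\begin{lemma}\label{lem:hell}
Let $g,g'$ be probability densities, and let $\Delta=\ln S[g]-\ln S[g']$ be computed from the same list. For $|s|\le1/2$,
\begin{equation}\label{eq:mgf}
\langle e^{s\Delta}\rangle\le1+4s^2H^2(g,g').
\end{equation}
The constant 4 cannot be reduced.
\end{lemma}

\begin{proof}
Fix $t\ge0$ and run the race for $G=\max(g,e^tg')$. We have $S[G]=\max(S[g],e^tS[g'])$, and the winner is unique. So $\Delta>t$ exactly when $g>e^tg'$ at the winner. With $u=\ln(g/g')$, Lemma~\ref{lem:race} gives
\begin{equation}\label{eq:tail}
P(\Delta>t)=\frac{\int_{u>t}g}{\int\max(g,e^tg')}\le e^{-t}\int_{u>t}g .
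\end{equation}
Let $\varphi(t)=e^{|s|t}-1-|s|t$. Since $2|s|\le1$, convexity of the exponential gives $\varphi'(t)\le2s^2(e^{t/2}-1)$. Also,
\begin{equation}
\int_0^u(e^{t/2}-1)\,e^{-t}\,dt=(1-e^{-u/2})^2 .
\end{equation}
Therefore
\begin{align}
\langle\varphi(\Delta)\,\mathbf 1_{\Delta>0}\rangle&=\int_0^\infty\varphi'(t)P(\Delta>t)\,dt\nonumber\\
&\le2s^2\int_{g>g'}g\,(1-e^{-u/2})^2\nonumber\\
&=2s^2\int_{g>g'}(\sqrt g-\sqrt{g'})^2 .
\end{align}
Exchanging $g$ and $g'$ and adding gives $\langle\varphi(|\Delta|)\rangle\le4s^2H^2$. Equation~\eqref{eq:mgf} follows from $e^{s\Delta}\le1+s\Delta+\varphi(|\Delta|)$ and $\langle\Delta\rangle=0$.

For sharpness, let $\sup|u|\to0$. The denominator in Eq.~\eqref{eq:tail} tends to one for $t\le\sup|u|$, and the numerator vanishes for larger $t$. Hence $\langle\Delta^2\rangle\sim\int gu^2\sim8H^2$, which saturates Eq.~\eqref{eq:mgf} at order $s^2$.
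\end{proof}

The variance of an ordinary importance-sampling average involves $\int g^2/q$, which can be huge or infinite. The sampling density $q$ does not appear in Eq.~\eqref{eq:mgf}.

\section{Accuracy and cost}\label{sec:results}

We measure error by the Kullback-Leibler divergence $\KL(p\|\hat p)=\int p\ln(p/\hat p)$, as in Ref.~\cite{Heinzel}. Write $\xi=n^{-1}\sum_{ij}\xi_{ij}$, so that $\hat p\propto p\,e^\xi$. Define
\begin{equation}
H_i^2(\Upsilon,\Upsilon')=H^2\big(p_i(\cdot|\Upsilon),p_i(\cdot|\Upsilon')\big),\quad V=\sum_iH_i^2 .
\end{equation}

\subsection{A given catalog}

\begin{theorem}\label{thm:given}
Let $n\ge2$. For any data, any prior, and any reference point $\Upsilon_*$ chosen independently of the lists,
\begin{equation}\label{eq:given}
\langle\KL(p\|\hat p)\rangle\le\ln\int d\Upsilon\,p(\Upsilon)\,e^{4V(\Upsilon,\Upsilon_*)/n}\le\frac{4N}{n}.
\end{equation}
\end{theorem}

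\begin{proof}
We have $\KL(p\|\hat p)=\ln\int pe^\xi-\int p\,\xi$. Both $\int p\,\xi$ and $\xi(\Upsilon_*)$ have mean zero, so by Jensen's inequality
\begin{align}
\langle\KL(p\|\hat p)\rangle&=\Big\langle\ln\int p\,e^{\xi-\xi(\Upsilon_*)}\Big\rangle\nonumber\\
&\le\ln\int p\,\big\langle e^{\xi-\xi(\Upsilon_*)}\big\rangle .
\end{align}
The lists are independent. Lemma~\ref{lem:hell} with $s=1/n$ bounds the last average by $\prod_i(1+4H_i^2/n^2)^n\le e^{4V/n}$. Finally, $V\le N$.
\end{proof}

For forty events, $n=1200$ thus guarantees a mean error below 0.2 bits, with no assumption about the data or the parametrization.

The mean error can also be measured. Let $J(p,p')=\KL(p\|p')+\KL(p'\|p)$, and let $\hat p'\propto p\,e^{\xi'}$ come from a second, independent set of lists. Then
\begin{equation}\label{eq:replica}
\langle J(p,\hat p)\rangle=\tfrac12\langle J(\hat p,\hat p')\rangle .
\end{equation}
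Indeed, $J(p,\hat p)=\int(\hat p-p)\,\xi$ and $J(\hat p,\hat p')=\int(\hat p-\hat p')(\xi-\xi')$. By Eq.~\eqref{eq:unbiased}, the terms $\int p\,\xi$, $\int\hat p\,\xi'$ and $\int\hat p'\xi$ average to zero. Both sides of Eq.~\eqref{eq:replica} therefore equal $\langle\int\hat p\,\xi\rangle$. This is the bias-variance decomposition of Ref.~\cite{Heskes} with zero bias. For a biased method, two runs can agree while both are wrong.

\subsection{Growing catalogs}

The last bound in Eq.~\eqref{eq:given} ignores the fact that $p$ narrows as events are added. To use this, we draw the true equation of state $\Upsilon_0$ from the prior and the events from $f(d,x|\Upsilon_0)$. We write $\E$ for the average over $\Upsilon_0$, the data and the lists, and take $N$ even for simplicity.

Two properties of the model enter. The first compares how well one event separates two equations of state with and without knowledge of $x$. Let $\Ho^2$ be the squared Hellinger distance between $\Lk(d|\Upsilon)$ and $\Lk(d|\Upsilon')$ as densities of $d$. Let $\Hf^2$ be that between $f(d,x|\Upsilon)$ and $f(d,x|\Upsilon')$ as densities of $(d,x)$. Choose $K\ge2$ and $\delta\ge0$ such that, for all $\Upsilon$ and $\Upsilon'$,
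\begin{equation}\label{eq:K}
\Hf^2\le K\Ho^2+\delta .
\end{equation}
Such a pair always exists, because $\Hf^2\le1$. For nearby $\Upsilon$ and $\Upsilon'$, the ratio $\Hf^2/\Ho^2$ is the factor by which marginalizing over $x$ reduces the Fisher information.

The second property is the information gained by doubling the catalog. Let $\tilde p$ be the exact posterior from the first $N/2$ events. We use the mean R\'enyi divergence of order $3/2$,
\begin{equation}
\I=2\,\E\ln\int d\Upsilon\,p^{3/2}\,\tilde p^{\,-1/2}.
\end{equation}
For orientation, $\I\approx0.42\,\nu$ for a Gaussian posterior in $\nu$ parameters whose covariance halves when the catalog doubles.

\begin{theorem}\label{thm:main}
For any prior, any even $N$ and any $n\ge16K$,
\begin{equation}\label{eq:main}
\E\,\KL(p\|\hat p)\le\frac{8\,(K\I+N\delta)}{n}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\Upsilon_*=\Upsilon_0$ in Theorem~\ref{thm:given}, and split $V=V_1+V_2$ between the two halves of the catalog. Let $r=p/\tilde p$. Then $r(\Upsilon)=r(\Upsilon_0)R(\Upsilon)$, where $R$ is the product of $\Lk_i(\Upsilon)/\Lk_i(\Upsilon_0)$ over the second half. Writing $r=r^{3/4}r^{1/4}$ and applying the Cauchy-Schwarz inequality gives
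\begin{align}
2\ln\int p\,e^{V_2/2K}\le{}&\ln\int\tilde p\,r^{3/2}+\tfrac12\ln r(\Upsilon_0)\nonumber\\
&+\ln\int\tilde p\,\sqrt R\,e^{V_2/K}.\label{eq:CS}
\end{align}
The first term has mean $\I/2$. Given the data, $\Upsilon_0$ has density $p$, so the second term has mean $\frac12\E\,\KL(p\|\tilde p)$. This is at most $\I/2$, because R\'enyi divergences increase with their order.

For the third term, fix $\Upsilon$, $\Upsilon_0$ and the first half of the data. Abbreviate $\Lk=\Lk(d|\Upsilon)$ and $\Lk_0=\Lk(d|\Upsilon_0)$, and let $H_d^2$ be the value of $H_i^2$ when $d_i=d$. The definitions give
\begin{equation}
\int dd\,\sqrt{\Lk\Lk_0}\,H_d^2=\Hf^2-\Ho^2 .
\end{equation}
For $0\le y\le1$, convexity gives $e^{y/K}\le1+(e^{1/K}-1)y\le1+y/(K-1)$. Using Eq.~\eqref{eq:K},
\begin{align}
\int dd\,\sqrt{\Lk\Lk_0}\,e^{H_d^2/K}&\le1-\Ho^2+\frac{\Hf^2-\Ho^2}{K-1}\nonumber\\
&\le1+\frac{\delta}{K-1}\le e^{2\delta/K}.
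\end{align}
The mean of $\sqrt R\,e^{V_2/K}$ over the second half is the $(N/2)$th power of this integral. By Jensen's inequality, the third term of Eq.~\eqref{eq:CS} has mean at most $N\delta/K$. Altogether,
\begin{equation}\label{eq:half}
\E\ln\int p\,e^{V_2/2K}\le\frac{\I}{2}+\frac{N\delta}{2K}.
\end{equation}
By symmetry, the same holds for $V_1$. The Cauchy-Schwarz inequality then gives the same bound for $\E\ln\int p\,e^{V/4K}$. Since $16K/n\le1$, Jensen's inequality gives
\begin{equation}
\ln\int p\,e^{4V/n}\le\frac{16K}{n}\ln\int p\,e^{V/4K},
\end{equation}
and Eq.~\eqref{eq:main} follows.
\end{proof}

We call a model \emph{regular} if it satisfies three conditions.
\begin{enumerate}
\item $\Upsilon$ ranges over a compact convex set $\Theta\subset\mathbb R^\nu$ with nonempty interior. The prior density is bounded above and away from zero on $\Theta$.
\item $\|h(x,\Lambda)\|$ is bounded. On a convex neighborhood $\Theta^+$ of $\Theta$, the first two derivatives of $h(x,\Lambda_\Upsilon(x))$ with respect to $\Upsilon$ are bounded uniformly in $x$.
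\item $\Ho\ge c\,|\Upsilon-\Upsilon'|$ on $\Theta^+$, for some $c>0$.
\end{enumerate}
The last condition says that the parameters are identifiable, with nonsingular Fisher information. In Appendix~\ref{app:regular} we prove that a regular model has $\delta=0$ for some finite $K$, and that $\I$ is bounded in $N$. This gives our main conclusion.

\begin{corollary}\label{cor:regular}
For a regular model there are constants $K$ and $C$, independent of $N$, such that $\E\,\KL(p\|\hat p)\le C/n$ for all even $N$ and all $n\ge16K$.
\end{corollary}

\subsection{Number of samples}\label{sec:cost}

Let $\Gamma(x)$ be a positive semidefinite $2\times2$ matrix such that, on the square,
\begin{equation}\label{eq:Gamma}
\|h(x,\Lambda)-h(x,\Lambda')\|^2\le(\Lambda-\Lambda')^T\Gamma\,(\Lambda-\Lambda').
\end{equation}
Suppose, for example, that tides add a phase linear in $\Lambda$. Since $|e^{iy}-e^{iy'}|\le|y-y'|$, one may then take $\Gamma$ to be the Fisher matrix of $\Lambda$ at fixed $x$. Put $\sigma_a=\Lambda_{\max}\sqrt{\Gamma_{aa}}$.

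\begin{theorem}\label{thm:cost}
For $\kappa\ge1$, the mean number of samples in a list with $T_k\le\kappa/S_{ij}(\Upsilon)$ is $\kappa Z_i/\Lk_i(\Upsilon)$. Averaged over events generated by $\Upsilon$, this equals $\kappa W$, where $W$ does not depend on $\Upsilon$ and
\begin{equation}\label{eq:W}
W\le\int dx\,\pi(x)\left[1+\frac{\sigma_1+\sigma_2}{\sqrt{2\pi}}+\frac{\Lambda_{\max}^2\sqrt{\det\Gamma}}{2\pi}\right].
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu=\int q_iw_i=\Lk_i/Z_i$. By Lemma~\ref{lem:race}, $\tau=1/S_{ij}$ is exponential with mean $1/\mu$. Given $\tau$, the samples other than the winner form a Poisson process on the region $T>\tau w_i(x)$. The mean count up to time $\kappa\tau$ is then $1+\tau(\kappa-\mu)$, whose average is $\kappa/\mu$.

Averaging $Z_i/\Lk_i(\Upsilon)$ over $d_i\sim\Lk(d|\Upsilon)$ cancels the denominator and leaves
\begin{equation}\label{eq:shtarkov}
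W=\int dx\,\pi(x)\int dd\,\max_\Lambda\Lk(d|x,\Lambda).
\end{equation}
The inner integral is a function of the set of waveforms $\{h(x,\Lambda)\}_\Lambda$. It cannot increase when that set is contracted, as shown by Mourtada~\cite{Mourtada} and recalled in Appendix~\ref{app:wills}. By Eq.~\eqref{eq:Gamma}, the set is a contraction of the parallelogram $P=\Gamma^{1/2}[0,\Lambda_{\max}]^2$. The inner integral is therefore at most
\begin{equation}
\frac1{2\pi}\int_{\mathbb R^2}d^2y\;e^{-{\rm dist}(y,P)^2/2}.
\end{equation}
The corners, edges and interior of $P$ contribute the three terms of Eq.~\eqref{eq:W}.
\end{proof}

An evaluation at the true equation of state thus reads $nW$ samples per event on average. At leading post-Newtonian order, both tidal phases have the same frequency dependence, so $\det\Gamma=0$. The bracket in Eq.~\eqref{eq:W} becomes $1+\rho\Phi/\sqrt{2\pi}$. Here $\rho$ is the signal-to-noise ratio, and $\Phi$ is the noise-weighted root-mean-square tidal phase at $\Lambda_1=\Lambda_2=\Lambda_{\max}$. For example, $\rho\Phi=100$ gives about 41.

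Lists that are only a few times longer serve the whole posterior. We prove the following in Appendix~\ref{app:regular}, where $\TV$ is the total variation distance.

\begin{corollary}\label{cor:store}
Consider a regular model with $n\ge16K$ fixed and $N\to\infty$. The lists can be cut once, without knowledge of $\Upsilon_0$, so that the resulting posterior $\check p$ obeys
\begin{equation}
\E\,\TV(p,\check p)\le\sqrt{C/2n}+o(1).
\end{equation}
With probability tending to one, all samples drawn belong to a set of mean size $(4W+o(1))\,nN$.
\end{corollary}

The total cost is linear in $N$, which is the best possible order for a method that draws at least one sample per event.

\subsection{Comparison with biased methods}

We now show that a small systematic error in each event rules out a result like Corollary~\ref{cor:regular}. Consider any method that treats events independently and returns approximate log likelihoods $\hat\ell_i$. Let $\bar\ell(\Upsilon;\Upsilon_0)$ be the mean of $\hat\ell_i(\Upsilon)$ for events generated by $\Upsilon_0$. For any density $g(\Upsilon)$, which may depend on $\Upsilon_0$,
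\begin{align}
\E\,\KL(p\|\hat p)\ge{}&N\,\E\Big[\int g\,\bar\ell(\cdot\,;\Upsilon_0)-\bar\ell(\Upsilon_0;\Upsilon_0)\Big]\nonumber\\
&-\E\,\KL(g\|\pi).\label{eq:lower}
\end{align}
To prove this, put $\hat\ell=\sum_i\hat\ell_i$ and write
\begin{equation}
\KL(p\|\hat p)=\KL(p\|\pi)-\int p\,\hat\ell+\ln\int\pi e^{\hat\ell}.
\end{equation}
The first term is nonnegative. The integral $\int p\,\hat\ell$ has the same mean as $\hat\ell(\Upsilon_0)$. The last term is at least $\int g\,\hat\ell-\KL(g\|\pi)$, by Jensen's inequality.

The exact mean log likelihood is stationary at the truth. Suppose that $\bar\ell$ instead has gradient $b$ there, with second derivatives bounded by $C'$, and that $\Upsilon_0+b/C'$ lies in the support of the prior. Concentrating $g$ near that point in Eq.~\eqref{eq:lower} gives
\begin{equation}\label{eq:linear}
\liminf_{N\to\infty}\frac{\E\,\KL(p\|\hat p)}{N}\ge\frac{\E|b|^2}{2C'} .
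\end{equation}
This applies to any fitted likelihood whose mean error has a slope at the truth.

It also applies to the ordinary average of $n$ weights, for which $b$ is generically of order $1/n$~\cite{Lee95}. An exact example suffices to show this. Let $|\Upsilon|\le1/2$, let $x=\pm1$ with probabilities $(1\pm\Upsilon)/2$, and let $d$ be a unit Gaussian with mean $\Upsilon$, independent of $x$. Draw the samples with equal probabilities, and let $Y$ be their mean. The error of the log likelihood is $\ln(1+\Upsilon Y)$. Since $Y$ is symmetric and $\langle Y^2\rangle=1/n$,
\begin{equation}
|b|=|\Upsilon_0|\Big\langle\frac{Y^2}{1-\Upsilon_0^2Y^2}\Big\rangle\ge\frac{|\Upsilon_0|}{n}.
\end{equation}
The gradient points toward $\Upsilon=0$, and $C'=5$ works for all $n$. By Eq.~\eqref{eq:linear}, the error grows at least in proportion to $N/n^2$.

\section{Discussion}\label{sec:discussion}

Compared with Ref.~\cite{HV}, we replace $9\times10^3$ inference jobs per event by one, and an empirical interpolation error by a proven bound on the combined posterior. The price is one likelihood call for each sample read, which is slower than calling a fitted interpolant. We have run no simulations, so we report no timings and do not revise the 10\% and 45\% forecasts.

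Reference~\cite{HV} stacks only its loudest eight events. It has since been argued that the many quiet events may contribute as much as the loud ones~\cite{Quiet}. Equation~\eqref{eq:linear} shows why including them is delicate for a fitted likelihood. Corollary~\ref{cor:regular} shows that the error of a race stays bounded however many are included.

Placing samples on the curve and averaging their weights is a form of conditional Monte Carlo~\cite{Gelfand}. Dax et al.~\cite{Dax} obtain equation-of-state likelihoods by importance sampling with a neural proposal. Such averages are unbiased for $\Lk_i$, but not for $\ln\Lk_i$. Sampling the parameters of all events jointly~\cite{Mancarella} avoids the per-event integrals, but gives up the reuse of single-event analyses.

Other ways of removing the logarithmic bias are known. Simulated scores give consistent point estimates with a fixed number of draws~\cite{HM,SAUSS}, but do not supply a likelihood surface. Inverse binomial sampling~\cite{IBS} is unbiased for the log likelihood of discrete data. Randomly truncated series~\cite{SUMO,Goda} are unbiased too, but have heavy tails that depend on the importance weights. A posterior exponentiates the error, so our proofs need the exponential moment in Lemma~\ref{lem:hell}. We know of no finite-$N$ posterior bound for these estimators. The stopping rule in step 4 and the envelope in Eq.~\eqref{eq:U} have counterparts in the simulation of max-stable processes~\cite{Schlather,Oesting}. The use of square roots of likelihood ratios in Theorem~\ref{thm:main} follows the literature on posterior convergence~\cite{Zhang}.

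Theorems~\ref{thm:given} and~\ref{thm:main} use only the fact that $f(d,x|\Upsilon)$ is a probability density with positive marginal likelihood. They therefore allow $\Upsilon$ to include parameters of the mass distribution, provided that $U_i$ bounds $f_i$. They also allow selection effects, if $f$ is restricted to detected data and divided by a known detection probability $\alpha(\Upsilon)$. The mean cost per detected event is then at most $W/\alpha$. Monte Carlo error in $\alpha$ is a separate problem, which we do not address.

Our results have other limits. We assume independent single-event samples and a correct waveform. The constant $K$ can be large, because $\Lambda$ is correlated with the other parameters, and our constant $C$ is not sharp. In practice, Eq.~\eqref{eq:replica} is the better guide to choosing $n$. Nonparametric priors need not be regular. For them, Theorems~\ref{thm:given} and~\ref{thm:main} hold, but we have not shown that the error is bounded in $N$.

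\section{Conclusion}\label{sec:conclusion}

We have shown that single-event samples can be recycled to measure the equation of state without fitting the likelihood. Replacing averages by Poisson races makes the log likelihood exactly unbiased. With $n$ races per event, the mean Kullback-Leibler error of the posterior is at most $4N/n$ in every case. For regular models it is at most $C/n$ for any number of mergers. The total number of samples then grows linearly with the catalog, compared with at least $N^{3/2}$ in general for ordinary averaging.

\appendix

\section{Regular models}\label{app:regular}

Below, $C$ and $c$ denote positive constants that depend only on the model. Conditions 2 and 3 hold on $\Theta^+$, which we take to contain all points within a distance $r_0$ of $\Theta$.

By condition 2, the function $\ln w_i(x|\Upsilon)$ and its first two derivatives in $\Upsilon$ are bounded in norm by $A_i=C(1+\|d_i\|)$, uniformly in $x$. The variables $A_i$ have Gaussian tails. Let $\delta h$ be the difference between the waveforms for $\Upsilon$ and $\Upsilon'$ at the same $x$. Then
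\begin{equation}
\Hf^2=1-\int dx\,\pi(x)\,e^{-\|\delta h\|^2/8}\le C|\Upsilon-\Upsilon'|^2 .
\end{equation}
With condition 3, this gives Eq.~\eqref{eq:K} with $\delta=0$. Marginalization cannot increase a Kullback-Leibler divergence, so also
\begin{equation}\label{eq:klone}
\KL\big(\Lk(\cdot|\Upsilon)\|\Lk(\cdot|\Upsilon')\big)\le\tfrac12\int\pi\|\delta h\|^2\le C|\Upsilon-\Upsilon'|^2 .
\end{equation}

\emph{Proof of Corollary~\ref{cor:regular}.} It remains to bound $\I$. Fix $\Upsilon_0$. For a set of $M$ events, let $R=\prod_i\Lk_i(\Upsilon)/\Lk_i(\Upsilon_0)$, $m_M=\int\pi R$ and $A=\sum_iA_i$. Condition 3 gives
\begin{equation}\label{eq:root}
\E\sqrt{R(\Upsilon)}=(1-\Ho^2)^M\le e^{-cM|\Upsilon-\Upsilon_0|^2}.
\end{equation}
An integral of log-convex functions is log-convex, so $\ln R+A|\Upsilon|^2/2$ is convex. For $\Upsilon\in\Theta$ and $|v|\le r_0$, the arithmetic-geometric mean inequality then gives
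\begin{equation}
\sqrt{R(\Upsilon+v)}+\sqrt{R(\Upsilon-v)}\ge2\sqrt{R(\Upsilon)}\,e^{-A|v|^2/4}.
\end{equation}
Integrating over $|v|\le r_0/\sqrt M$ yields
\begin{equation}
\sup_\Theta\sqrt R\le CM^{\nu/2}e^{Ar_0^2/4M}\int_{\Theta^+}\sqrt R .
\end{equation}
By Eq.~\eqref{eq:root}, the last integral has mean at most $CM^{-\nu/2}$. Also $\E A\le CM$. Taking logarithms and using Jensen's inequality,
\begin{equation}\label{eq:sup}
\E\ln\sup_\Theta R\le C .
\end{equation}

Next we show that
\begin{equation}\label{eq:m}
\Big|\E\ln m_M+\frac\nu2\ln M\Big|\le C .
\end{equation}
The upper bound on $\E\ln m_M$ follows from $m_M\le\sup\sqrt R\int\pi\sqrt R$ and Eqs.~\eqref{eq:root} and~\eqref{eq:sup}. For the lower bound, restrict the integral to the part of $\Theta$ within $M^{-1/2}$ of $\Upsilon_0$. By condition 1, this set has prior mass at least $cM^{-\nu/2}$. On it, $\E\ln R\ge-C$ by Eq.~\eqref{eq:klone}. Jensen's inequality completes the bound.

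Finally, $p/\tilde p=R\,m_{N/2}/m_N$, where $R$ refers to the second half of the catalog and $m_{N/2}$ to the first. Hence
\begin{equation}
\I\le\E\ln\sup\frac p{\tilde p}=\E\big[\ln\sup R+\ln m_{N/2}-\ln m_N\big]\le C ,
\end{equation}
by Eqs.~\eqref{eq:sup} and~\eqref{eq:m}. \hfill$\square$

\emph{Proof of Corollary~\ref{cor:store}.} First we show that the exact posterior from $M$ events concentrates within $M^{-1/4}$ of $\Upsilon_0$. Its mass outside that ball is at most
\begin{equation}
\frac{\sup\sqrt R}{m_M}\int_{|\Upsilon-\Upsilon_0|>M^{-1/4}}\pi\sqrt R .
\end{equation}
The integral has mean at most $e^{-c\sqrt M}$, by Eq.~\eqref{eq:root}. Equations~\eqref{eq:sup} and~\eqref{eq:m}, with $\sup R\ge1$ and $\E\,m_M=1$, show that the logarithm of the prefactor has mean absolute value $O(\ln M)$. By Markov's inequality, the product tends to zero in probability.

Next we obtain a pilot value. Since $w_i\ge e^{-A_i}$, a list kept up to time $e^{A_i}T_1$ gives Eq.~\eqref{eq:S} exactly for every $\Upsilon$. Its mean length is $\E\,e^{A_i}<\infty$. Build about $N^{1/4}$ such lists for each of about $\sqrt N$ events, at mean cost $O(N^{3/4})$, and draw $\Upsilon_*$ from the resulting posterior. By Corollary~\ref{cor:regular}, Pinsker's inequality and the previous paragraph, $|\Upsilon_*-\Upsilon_0|\le CN^{-1/8}$ with probability tending to one.

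Now draw $n$ new lists for each of the $N$ events, and keep each up to time $2/S_{ij}(\Upsilon_*)$. Let $\check p$ be the posterior computed from these cut lists. Put $\varrho=\ln2/\max_iA_i$. Moving $\Upsilon$ by at most $\varrho$ changes every weight, and hence every $S_{ij}$, by at most a factor of two. The Gaussian tails give $\varrho\ge c/\sqrt{\ln N}$ with probability tending to one, and in that case $|\Upsilon_*-\Upsilon_0|\le\varrho/2$ with probability tending to one. This has two consequences.

First, every sample kept has $T_k\le4/S_{ij}(\Upsilon_0)$. By Theorem~\ref{thm:cost}, the mean number of such samples is $4nNW$.

Second, the cut lists give Eq.~\eqref{eq:S} exactly on the ball $\mathcal B$ of radius $\varrho$ about $\Upsilon_*$, and $p(\mathcal B)\to1$. Outside $\mathcal B$, cutting a list can only lower its maximum, which lowers the normalization. So $\check p\ge\hat p$ on $\mathcal B$, and
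\begin{equation}
\TV(p,\check p)=\int(p-\check p)_+\le\TV(p,\hat p)+1-p(\mathcal B).
\end{equation}
Pinsker's inequality and Corollary~\ref{cor:regular} bound the mean of the first term by $\sqrt{C/2n}$. \hfill$\square$

\section{Contraction inequality}\label{app:wills}

For completeness, we prove the result of Ref.~\cite{Mourtada} used in Theorem~\ref{thm:cost}. Given a bounded set of vectors $\{h_t\}$, let $X_t$ be the inner product of $h_t$ with a standard Gaussian vector. Then
\begin{equation}\label{eq:wills}
\int dd\,\sup_t\Lk(d|h_t)=\E\exp\sup_t\big(X_t-\tfrac12{\rm Var}\,X_t\big).
\end{equation}
Let $Y_t$ be built in the same way from vectors $y_t$ with $\|h_s-h_t\|\le\|y_s-y_t\|$. We claim that replacing $X$ by $Y$ cannot decrease Eq.~\eqref{eq:wills}. By monotone convergence, it suffices to treat finite sets.

Take $X$ and $Y$ independent, and let $\Sigma(u)$ be the covariance of $\sqrt{1-u}\,X+\sqrt u\,Y$. Let $z_t$ be the components of this vector minus $\Sigma_{tt}/2$. For $\beta\ge1$, put $F(z)=(\sum_te^{\beta z_t})^{1/\beta}$. Direct differentiation gives $\sum_s\partial_s\partial_tF=\partial_tF$, and $\partial_s\partial_tF\le0$ for $s\ne t$. Gaussian integration by parts gives
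\begin{align}
\frac{d}{du}\E F&=\frac12\sum_{s,t}\dot\Sigma_{st}\,\E\,\partial_s\partial_tF-\frac12\sum_t\dot\Sigma_{tt}\,\E\,\partial_tF\nonumber\\
&=-\frac14\sum_{s\ne t}\big(\dot\Sigma_{ss}+\dot\Sigma_{tt}-2\dot\Sigma_{st}\big)\,\E\,\partial_s\partial_tF .
\end{align}
The factor in parentheses equals $\|y_s-y_t\|^2-\|h_s-h_t\|^2\ge0$, so $\E F$ is nondecreasing in $u$. Letting $\beta\to\infty$ proves the claim.

\end{document}
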